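\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\bP}{\mathbb{P}}
\DeclareMathOperator{\LIS}{LIS}
\DeclareMathOperator{\LDS}{LDS}
\DeclareMathOperator{\LAS}{LAS}
\DeclareMathOperator{\NW}{NW}
\DeclareMathOperator{\SE}{SE}
\newcommand{\cA}{\mathcal{A}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{\bf Longest monotone and alternating subsequences of permutations avoiding a single pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Madras and Y{\i}ld{\i}r{\i}m conjectured that, for every pattern $\tau$, the longest monotone subsequence of a uniformly random $\tau$-avoiding permutation of size $n$ has expected length of order $n$. We disprove this: for $\tau=2413$ the expected length is $O(n^{1-\gamma})$ for some $\gamma>0$. On the other hand, we prove that the longest increasing subsequence has linear length with exponentially high probability if and only if $\tau$ is a skew sum. For such patterns of length at least 3, we obtain the lower bound $(2/L(\tau)-o(1))n$, where $L(\tau)$ is the Stanley--Wilf limit. The constant 2 cannot be increased.

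We also prove the companion conjecture of the same authors: the longest alternating subsequence has linear expected length for every pattern of length at least 3.
\end{abstract}

\section{Introduction}

Let $S_n$ be the set of permutations of $[n]=\{1,\ldots,n\}$, and let $S_n(\tau)$ consist of those that avoid the pattern $\tau\in S_k$. We write $\bP_n^\tau$ and $\E_n^\tau$ for probability and expectation under the uniform distribution on $S_n(\tau)$. By theorems of Arratia \cite{A} and of Marcus and Tardos \cite{MT},
\begin{equation}\label{eq.L}
 L(\tau):=\lim_{n\to\infty}|S_n(\tau)|^{1/n}=\sup_{n\geq1}|S_n(\tau)|^{1/n}<\infty .
\end{equation}

This paper settles two conjectures of Madras and Y{\i}ld{\i}r{\i}m \cite{MY}. Sections \ref{sec.intmono} and \ref{sec.intalt} give the background and describe the results, and Section \ref{sec.not} fixes terminology. We treat monotone subsequences for decomposable patterns in Section \ref{sec.dec}, the pattern 2413 in Section \ref{sec.2413}, and alternating subsequences in Section \ref{sec.alt}. These three sections are independent of one another.

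\subsection{Longest monotone subsequences}\label{sec.intmono}

Let $\LIS(\sigma)$ and $\LDS(\sigma)$ be the greatest lengths of an increasing and of a decreasing subsequence of $\sigma$. Deutsch, Hildebrand and Wilf \cite{DHW} found their limit laws for all patterns of length 3. In particular, $\E_n^\tau(\LIS)\sim n/2$ when $\tau$ is 231, 312 or 321. For patterns of any length $k$, Madras and Y{\i}ld{\i}r{\i}m \cite{MY} proved that if $\tau_1=k$ and $\delta<1/L(\tau)$, then $\bP_n^\tau(\LIS<\delta n)$ decays exponentially. They conjectured that for every $\tau$, at least one of $\E_n^\tau(\LIS)/n$ and $\E_n^\tau(\LDS)/n$ stays bounded away from 0. For $\tau=2413$, their simulations pointed to a limit between $0.2$ and $0.25$.

Sublinear behaviour has since been found in classes defined by several patterns. Bassino, Bouvel, Drmota, F\'eray, Gerin, Maazoun and Pierrot \cite{BBD} proved that $\LIS/n\to0$ in probability for separable permutations, which avoid both 2413 and 3142. Their theorem covers every model that converges to the Brownian separable permuton. For samples from that permuton, Borga, Da Silva and Gwynne \cite{BDG} obtained power-law bounds, and the exponent was determined in \cite{ABB}. Separable permutations form an exponentially small part of $S_n(2413)$, however, and we know of no permuton limit theorem for the latter class.

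Our results are collected in Table \ref{summary}. Theorem \ref{thm.dec} doubles the constant of \cite{MY} and identifies exactly the patterns for which such an exponential estimate holds. It implies the conjecture for all direct sums and all skew sums. Theorem \ref{thm.2413} shows that the conjecture fails for 2413 and 3142, the shortest patterns of length greater than 1 that are neither.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|}
\hline
pattern $\tau$, of length $k\geq3$ & behaviour on $S_n(\tau)$\\
\hline\hline
skew sum & $\bP_n^\tau(\LIS<\delta n)$ decays exponentially if $\delta<2/L(\tau)$\\
not a skew sum & $\bP_n^\tau(\LIS<\delta n)^{1/n}\to1$ for every $\delta>0$\\
2413 or 3142 & $\E_n^\tau(\LIS)=\E_n^\tau(\LDS)=O(n^{1-\gamma})$ for some $\gamma>0$\\
arbitrary & $\bP_n^\tau(\LAS\leq\delta n)$ decays exponentially for some $\delta>0$\\
\hline
\end{tabular}
\caption{Summary of Theorems \ref{thm.dec}, \ref{thm.2413} and \ref{thm.alt}.}
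\label{summary}
\end{table}

\subsection{Longest alternating subsequences}\label{sec.intalt}

Let $\LAS(\sigma)$ be the greatest length of a subsequence of $\sigma$ of the form $a_1>a_2<a_3>\cdots$. Firro, Mansour and Wilson \cite{FMW} showed that $\E_n^\tau(\LAS)\sim n/2$ for $\tau\in S_3$. For $k\geq4$, the bound $\liminf\E_n^\tau(\LAS)/n\geq2/L(\tau)^2$ was proved in \cite{MY} in two cases: when $\tau_1=k$ and $\tau_2\neq k-1$, and when no two adjacent entries of $\tau$ have consecutive values. It was conjectured there that the lower limit is positive for every pattern of length at least 3.

Theorem \ref{thm.alt} proves this conjecture. It shows that the $\tau$-avoiding permutations with few alternations have an integer growth rate, and that this integer is smaller than $L(\tau)$.

\subsection{Notation and terminology}\label{sec.not}

We identify $\sigma$ with its plot $\{(i,\sigma_i)\}$, and write $|\sigma|$ for its size. A set of points \emph{contains} $\tau$ if some subset has the same relative order as $\tau$, and \emph{avoids} $\tau$ otherwise. The set of members of $S_n(\tau)$ with property $\mathcal P$ is $S_n(\tau;\mathcal P)$.

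The \emph{direct sum} $\mu\oplus\nu$ places $\nu$ northeast of $\mu$, and the \emph{skew sum} $\mu\ominus\nu$ places $\nu$ southeast of $\mu$. A permutation is \emph{sum-decomposable} (\emph{skew-decomposable}) if it is a direct (skew) sum of two nonempty permutations. It cannot be both. An \emph{interval} of $\sigma$ is a set of entries that are consecutive both in position and in value. We write $a\asymp b$ when $a/b$ lies between two positive constants.

\section{Results and proofs}

\subsection{Longest monotone subsequences for decomposable patterns}\label{sec.dec}

\begin{theorem}\label{thm.dec}
Let $\tau\in S_k$ with $k\geq3$.
\begin{itemize}
\item[(a)] If $\tau$ is skew-decomposable and $0<\delta<2/L(\tau)$, then
\[\limsup_{n\to\infty}|S_n(\tau;\LIS<\delta n)|^{1/n}<L(\tau).\]
\item[(b)] If $\tau$ is not skew-decomposable, then $|S_n(\tau;\LIS<\delta n)|^{1/n}\to L(\tau)$ for every $\delta>0$.
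\end{itemize}
\end{theorem}

For part (a) we insert points and count preimages, following \cite{AtM,MY}. Those papers insert left-to-right maxima. Here the points are inserted along a lattice path, which marks where the first summand of $\tau$ begins to appear. The argument in the next lemma is related to the one by which Fulek and Keszegh \cite{FK} showed that decomposable $0$-$1$ matrices have linear saturation functions.

Let $\sigma\in S_n$. A \emph{site} is a pair $(i,j)$ with $0\leq i,j\leq n$, regarded as the location $(i+\frac12,j+\frac12)$ in the plot. Put
\[\NW(i,j)=\{(a,\sigma_a):a\leq i,\ \sigma_a>j\},\qquad \SE(i,j)=\{(a,\sigma_a):a>i,\ \sigma_a\leq j\}.\]

\begin{lemma}\label{lem.path}
Let $\mu$ be a nonempty permutation whose last entry is not its smallest. For every $\sigma\in S_n$ there are distinct sites $z_0,\ldots,z_{2n}$, weakly increasing in both coordinates, such that for each $t$:
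\begin{itemize}
\item[(i)] $\NW(z_t)$ avoids $\mu$;
\item[(ii)] if $\SE(z_t)\neq\emptyset$, then some copy of $\mu$ in $\sigma$ lies strictly northwest of every point of $\SE(z_t)$.
\end{itemize}
\end{lemma}

\begin{proof}
Among the sites $(i,j)$ with $i+j=t$ for which $\NW(i,j)$ avoids $\mu$, let $z_t$ be the one with the largest $i$. It exists because $\NW(i,j)$ is empty when $i=0$ or $j=n$.

Write $z_t=(i,j)$ and $z_{t+1}=(i',j')$. If $j<n$, then $\NW(i,j+1)\subset\NW(i,j)$ shows that $i'\geq i$. If $j=n$, then $i'>i$ automatically. If $j'<j$, then $i'\geq i+2$, so $\NW(i+1,j-1)\subset\NW(i',j')$ avoids $\mu$, contrary to the choice of $z_t$. Thus both coordinates weakly increase.

Suppose that $\SE(i,j)\neq\emptyset$. Then $(i+1,j-1)$ is a site, so there is a copy of $\mu$ with positions at most $i+1$ and values at least $j$. The points of $\SE(i,j)$ have positions at least $i+1$ and values at most $j$. A point common to the two sets would be $(i+1,j)$, and it would be both last and smallest in the copy. So the sets are disjoint. Since distinct points share no row or column, (ii) follows.
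\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.dec}]
\textit{(a)} Write $L=L(\tau)$. Suppose first that $\tau$ is decreasing. Then $L=(k-1)^2$ by \cite{R}, and the Erd\H{o}s--Szekeres lemma gives $\LIS\geq n/(k-1)\geq2n/L$ throughout $S_n(\tau)$.

Otherwise, one of the skew-indecomposable components of $\tau$ has length at least 2. Rotation by $180^\circ$ preserves $\LIS$ and $L$ and reverses the order of the components, so we may assume that this component is not the last. Cutting just after it gives $\tau=\mu\ominus\nu$, where $\nu$ is nonempty and $\mu$ does not end with its smallest entry.

Let $\sigma\in S_n(\tau;\LIS\leq\ell)$, and take the sites of Lemma \ref{lem.path}. By (ii), each $\SE(z_t)$ avoids $\nu$. Choose a multiset of $\rho$ of these sites, in one of $\binom{2n+\rho}{\rho}$ ways. Insert new points there so that the new points form an increasing sequence, and call the result $\sigma'$. If a new point $q$ was inserted at $z_t$, then the points of $\sigma'$ northwest and southeast of $q$ are exactly $\NW(z_t)$ and $\SE(z_t)$. These avoid $\mu$ and $\nu$ respectively, so $q$ belongs to no copy of $\tau$. Hence $\sigma'\in S_{n+\rho}(\tau)$.

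Call a point $q$ of $\sigma'$ \emph{extreme} if the points northwest of $q$ avoid $\mu$, while every point southeast of $q$ has a copy of $\mu$ to its northwest. This notion depends only on $\sigma'$. No extreme point is southeast of another, so there are at most $\LIS(\sigma')\leq\ell+\rho$ of them. By (i) and (ii), every new point is extreme. Since $\sigma'$ and the set of new points determine $\sigma$ and the multiset, we obtain
\[|S_n(\tau;\LIS\leq\ell)|\binom{2n+\rho}{\rho}\;\leq\;|S_{n+\rho}(\tau)|\binom{\ell+\rho}{\rho}.\]
By Equation (\ref{eq.L}), therefore,
\[|S_n(\tau;\LIS\leq\ell)|\;\leq\;L^n\left(\frac{L(\ell+\rho)}{2n}\right)^{\rho}.\]
Choose $\eta>0$ with $L(\delta+\eta)<2$, and take $\ell=\lfloor\delta n\rfloor$ and $\rho=\lfloor\eta n\rfloor$. This proves (a).

\medskip\noindent
\textit{(b)} Skew sums of $\tau$-avoiding permutations now avoid $\tau$. Fix $m$, and form the skew sum of $\lfloor n/m\rfloor$ members of $S_m(\tau)$ and one shorter $\tau$-avoiding block. This yields at least $|S_m(\tau)|^{\lfloor n/m\rfloor}$ members of $S_n(\tau)$ with $\LIS\leq m$. Let $n\to\infty$ and then $m\to\infty$.
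\end{proof}

Part (a) and reversal give the following.

\begin{corollary}\label{cor.dec}
Let $k\geq3$. If $\tau\in S_k$ is skew-decomposable, then
\[\liminf_{n\to\infty}\frac{\E_n^\tau(\LIS)}{n}\geq\frac{2}{L(\tau)}.\]
If $\tau$ is sum-decomposable, then the same holds for $\LDS$.
\end{corollary}

For 231, 312 and 321 we have $L(\tau)=4$, and equality holds by \cite{DHW}. So the constant 2 cannot be replaced by a larger one.

\subsection{Longest monotone subsequences of permutations in $S_n(2413)$}\label{sec.2413}

\begin{theorem}\label{thm.2413}
There are constants $C$ and $\gamma>0$ such that, for $\tau\in\{2413,3142\}$ and all $n\geq1$,
\[\sqrt n\;\leq\;\E_n^\tau(\LIS)=\E_n^\tau(\LDS)\;\leq\;Cn^{1-\gamma}.\]
\end{theorem}

We shall encode each permutation by a tree with one node per entry. Some nodes are direct sums, and there a decreasing subsequence must give up one summand. As in \cite{BBD,BDG}, the point is that such losses occur on many scales. To measure them, we follow a random node toward the root, in the spirit of Aldous's fringe distributions \cite{Al}. The law of this path can be computed from an explicit formula (Lemma \ref{lem.count}).

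Let $\cA$ be the set of all 2413-avoiding permutations, including the empty one. For $0\leq h\leq|\sigma|$, \emph{gap} $h$ of $\sigma\in\cA$ lies between the values $h$ and $h+1$. Three entries $a,b,c$, read from left to right, \emph{block} this gap if $c<a\leq h<b$. A gap that is not blocked is \emph{active}; equivalently, a new last entry can be placed in it without creating 2413. Let $r(\sigma)$ be the number of active gaps. The top gap is always active, $r(\emptyset)=1$, and $r(\sigma)\leq|\sigma|+1$. For earlier structural work on this class, see \cite{St,Bl}.

\begin{lemma}\label{lem.decomp}
The nonempty members of $\cA$ are obtained, once each, as follows. Choose $\alpha\in\cA$, put $r=r(\alpha)$, and choose $\beta_1,\ldots,\beta_r\in\cA$. Write down $\alpha$, then a new maximum, then $\beta_r,\ldots,\beta_1$, placing $\beta_i$ as an interval in the $i$th lowest active gap of $\alpha$.

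For the resulting $\sigma$, we have $r(\sigma)=r+1$ if all the $\beta_i$ are empty. Otherwise $r(\sigma)=i+r(\beta_i)$, where $i$ is the least index with $\beta_i$ nonempty.
\end{lemma}

\begin{proof}
Let $\sigma\in S_n(2413)$, and let $\alpha$ be the part to the left of $n$. Each entry to the right of $n$ lies in an active gap of $\alpha$. Two such entries $b<c$ in different gaps have an entry $a$ of $\alpha$ between them in value. Then $c$ must precede $b$, since otherwise $a\,n\,b\,c$ is a 2413. So $\sigma$ has the stated form, and the data are unique.

Conversely, suppose that a permutation of this form contains 2413. As 2413 has no interval of size 2 or 3, the copy uses at most one entry of each $\beta_i$. Its entries outside $\alpha$ therefore form a decreasing suffix of the copy. This suffix is nonempty and 2413 ends with an ascent, so it consists of the ``3'' alone. That entry is not the maximum, so it lies in an active gap of $\alpha$. But the other three entries block that gap, a contradiction.

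If all the $\beta_i$ are empty, then $\sigma=\alpha\oplus1$ has the active gaps of $\alpha$ and a new top gap. Otherwise, let the lowest nonempty block $\beta_i$ occupy gap $g$ of $\alpha$, and put $g'=g+|\beta_i|$. Consider gap $h$ of $\sigma$, where $n=|\sigma|$.
\begin{itemize}
\item If $h<g$, then any blocking triple has $c$ in $\alpha$, and so lies in $\alpha$. This range has $i-1$ active gaps.
\item If $g\leq h\leq g'$, then a blocking triple with $a$ in $\alpha$ would lie in $\alpha$ and block gap $g$ there. So any blocking triple starts in $\beta_i$, and hence lies in $\beta_i$. This range has $r(\beta_i)$ active gaps.
\item If $g'<h<n$, then the value $g'+1$ belongs to $\alpha$. Together with $n$ and any entry of $\beta_i$, it blocks gap $h$.
\end{itemize}
Adding the top gap gives $i+r(\beta_i)$.
\end{proof}

Define
\[F=F(x,v)=\sum_{\sigma\in\cA}x^{|\sigma|}v^{r(\sigma)},\qquad f=F(x,1),\qquad g=F(x,f),\qquad \Delta=\frac{F-g}{v-f}.\]
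Since $\Delta=\sum_{\alpha\in\cA}x^{|\alpha|}\sum_{i=1}^{r(\alpha)}v^{i-1}f^{r(\alpha)-i}$, Lemma \ref{lem.decomp} gives
\begin{equation}\label{eq.func}
 F=v+xvF+xv(F-v)\Delta .
\end{equation}
Stankova \cite{St} proved that $|S_n(2413)|=|S_n(1342)|$, and B\'ona \cite{Bo} found the generating function of these numbers:
\[f=\frac{32x}{1+20x-8x^2-(1-8x)^{3/2}}.\]
With $s=\sqrt{1-8x}$ and $U=4/(3+s)$, this becomes
\begin{equation}\label{eq.param}
 x=\frac{(U-1)(2-U)}{U^2},\qquad f=U^2(2-U)=\frac{32(1+s)}{(3+s)^3}.
\end{equation}

Setting $v=1$ in Equation (\ref{eq.func}) gives $f=1+xg$. Using this to eliminate $g$, we get
\[xvF^2+f\,(1-(1+x)v)\,F+fv(v-1)=0.\]
By Equation (\ref{eq.param}), the discriminant is $f^2(1-v/U)^2(1-4(U-1)v/U^2)$. As $F$ has no pole at $v=0$,
\begin{equation}\label{eq.F}
 F=\frac{f}{2xv}\big((1+x)v-1+R\big),\qquad
 R=\Big(1-\frac{(3+s)v}{4}\Big)\sqrt{1-\frac{(3+s)(1-s)v}{4}}\,.
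\end{equation}
In particular, $F(x,U)=U^2$.

For $0<x<1/8$, each coefficient of $F$ in $v$ converges, being dominated by $f$. Equation (\ref{eq.F}) then shows that the radius of convergence in $v$ exceeds $4/3$. At $v=4/3$, the first factor of $R$ is $-s/3$ and the radicand is $s(2+s)/3$. Hence $R\sim-\frac s3\sqrt{2s/3}$ and $\partial_vR\sim-\frac9{16}\sqrt{2s/3}$ as $s\to0$. Writing $F_v=\partial_vF$, we conclude that for $1/(8e)\leq x<1/8$,
\begin{equation}\label{eq.asym}
\begin{gathered}
 f=\tfrac{32}{27}+O(s^2),\qquad g=\tfrac{40}{27}+O(s^2),\\
 \tfrac{16}{9}-F(x,\tfrac43)\asymp s^{3/2},\qquad \tfrac83-F_v(x,\tfrac43)\asymp s^{1/2}.
\end{gathered}
\end{equation}
By monotone convergence, the four fractions are the values of the corresponding series at $x=1/8$.

\medskip

We now define the \emph{tree} of a nonempty $\sigma\in\cA$. Its root carries $\sigma$. The subtrees at the root are the trees of the nonempty permutations among $\alpha,\beta_1,\ldots,\beta_r$. The tree has $|\sigma|$ nodes. A \emph{step} from $\pi$ to $\sigma$ is a choice of a child of the root of this tree that carries $\pi$. Different children count as different steps, even if they carry the same permutation.

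Let $\pi\in\cA$ be nonempty, with $r(\pi)=r$. Let $T_r(x,v)$ be the sum of $x^{|\sigma|-|\pi|}v^{r(\sigma)}$ over all steps from $\pi$ to any $\sigma$. Put
\[A=\frac{xv(F-v)}{v-f},\qquad B=xv(1+\Delta)+A,\qquad C_r=f^r+F_v(x,f).\]
By Lemma \ref{lem.decomp}, there are four kinds of steps:
\begin{itemize}
\item $\pi=\alpha$ and all blocks are empty, contributing $xv^{r+1}$;
\item $\pi=\alpha$ and some block is nonempty, contributing $A(v^r-f^r)$;
\item $\pi$ is the lowest nonempty block, contributing $xv^{r+1}\Delta$;
\item $\pi$ is a higher block, contributing $A(\Delta-F_v(x,f))$.
\end{itemize}
The last expression is $xv(F-v)$ times the derivative of $(F(x,v)-F(x,w))/(v-w)$ in $w$ at $w=f$. Thus $T_r$ depends only on $r$, and
\begin{equation}\label{eq.T}
 T_r=v^rB+A\Delta-AC_r .
\end{equation}

\begin{lemma}\label{lem.count}
Let $\pi\in\cA$ be nonempty. The number of pairs consisting of a permutation in $S_n(2413)$ and a node of its tree that carries $\pi$ is
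\[[x^{n-|\pi|}]\big(U+(U-1)U^{r(\pi)}\big).\]
\end{lemma}

\begin{proof}
Let $c_\pi(x)$ count these pairs, with $x$ marking $n-|\pi|$. The node is either the root or has a parent, so $c_\pi=1+\sum x^{|\sigma|-|\pi|}c_\sigma$, summed over all steps from $\pi$. These equations determine the series $c_\pi$ coefficient by coefficient. It therefore suffices to verify that
\begin{equation}\label{eq.verify}
 1+U\,T_r(x,1)+(U-1)\,T_r(x,U)=U+(U-1)U^r .
\end{equation}
At $v=1$ we have $A=-x$ and $B=x\Delta$, so $T_r(x,1)=xC_r$. At $v=U$ we have $F=U^2$ and $U-f=U(U-1)^2$. Equations (\ref{eq.func}) and (\ref{eq.param}) then give
\[A=\frac{xU}{U-1}=\frac{2-U}{U},\qquad x\Delta=\frac{U-1}{U},\qquad A\Delta=1,\qquad B=1 .\]
Hence $T_r(x,U)=U^r+1-xUC_r/(U-1)$, and Equation (\ref{eq.verify}) follows.
\end{proof}

Choose $\sigma\in S_n(2413)$ uniformly, and then a uniform node of its tree. Let $p_n(\pi)$ be the probability that this node carries $\pi$. For nonempty $\pi\in\cA$, define
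\[p(\pi)=\tfrac{27}{32}\,8^{-|\pi|}H(r(\pi)),\qquad\text{where}\qquad H(r)=1+\Big(1+\frac r4\Big)\Big(\frac43\Big)^r\asymp r\Big(\frac43\Big)^r .\]

\begin{lemma}\label{lem.compare}
Uniformly for $|\pi|\leq y\leq n/2$, we have $p_n(\pi)\geq\big(1-O(y/\sqrt n)\big)\,p(\pi)$.
\end{lemma}

\begin{proof}
Put $\theta=U-1$. It satisfies $\theta=x(1+\theta)^2/(1-\theta)$, so its coefficients are nonnegative, and $\theta(1/8)=1/3$. Both $\theta$ and $f$ are rational in $s$, with
\[\theta=\tfrac13-\tfrac49s+O(s^2),\qquad f=\tfrac{32}{27}\big(1-\tfrac13s^2+\tfrac8{27}s^3+O(s^4)\big).\]
Standard singularity analysis \cite[Chapter VI]{FS} gives, with $\kappa=2/(9\sqrt\pi)$,
\[[x^n]\theta=\kappa\,8^nn^{-3/2}(1+O(1/n)),\qquad n|S_n(2413)|=\tfrac{32}{27}\kappa\,8^nn^{-3/2}(1+O(1/n)).\]

Let $\xi_1,\xi_2,\ldots$ be independent, with $\bP(\xi_i=l)=3\cdot8^{-l}[x^l]\theta$. Put $N=n-|\pi|$, and let $1\leq j\leq y+2$. Since $\E\min(\xi_1,N)=O(\sqrt n)$, Markov's inequality gives $\bP(\xi_1+\cdots+\xi_{j-1}\geq N/2)=O(y/\sqrt n)$. Keeping only the outcomes in which one summand exceeds $N/2$, we find
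\[8^{-N}[x^N]\theta^j=3^{-j}\,\bP(\xi_1+\cdots+\xi_j=N)\;\geq\;j\,3^{1-j}\kappa\,n^{-3/2}\big(1-O(y/\sqrt n)\big).\]
With $r=r(\pi)$, the series in Lemma \ref{lem.count} is $1+\theta+\theta(1+\theta)^r$. This polynomial in $\theta$ has nonnegative coefficients and degree at most $y+2$, and its derivative at $\theta=1/3$ is $H(r)$. Sum the last inequality over its terms, and divide by $n|S_n(2413)|$.
\end{proof}

Consider a Markov chain $\Pi_0,\Pi_1,\ldots$ in which $\Pi_0$ has law $p$, and each step from $\pi$ to $\sigma$ is taken with probability $p(\sigma)/p(\pi)$. We write $\E_\pi$ for expectation given $\Pi_0=\pi$, and put $Y=|\Pi_1|-|\Pi_0|$. The next lemma shows that the chain is well defined.

\begin{lemma}\label{lem.chain}
The numbers $p(\pi)$ sum to 1, and so do the probabilities of the steps from any $\pi$. Moreover $\E|\Pi_0|^{1/8}<\infty$, and uniformly in $\pi$ and $z\geq1$,
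\begin{equation}\label{eq.upper}
 \E_\pi\min(Y/z,1)=O\big(z^{-3/4}+z^{-1/4}/r(\pi)\big).
\end{equation}
\end{lemma}

\begin{proof}
For a series $G(v)$, let $\Lambda G=G(1)+G(\frac43)+\frac13G'(\frac43)$. Then $\Lambda v^j=H(j)$. At $x=1/8$, Equation (\ref{eq.asym}) gives $\Lambda(F-v)=\frac{32}{27}+\frac{16}9+\frac89-\frac83=\frac{32}{27}$. So $p$ has total mass 1.

Let $r=r(\pi)$. The sum of $(8x)^{|\sigma|-|\pi|}p(\sigma)/p(\pi)$ over the steps from $\pi$ is $\Lambda T_r/H(r)$. By Equation (\ref{eq.T}) and the identity $T_r(x,1)=xC_r$,
\[\Lambda T_r=\Big(\frac43\Big)^r\Big[\Big(1+\frac r4\Big)B+\frac{B'}3\Big]+A\Delta+\frac{(A\Delta)'}{3}+C_r\Big(x-A-\frac{A'}3\Big).\]
Here primes denote derivatives in $v$, and everything is evaluated at $v=4/3$. At $x=1/8$, the values from Equation (\ref{eq.asym}) give
\[A=\tfrac12,\quad \Delta=2,\quad B=1,\qquad A'=-\tfrac98,\quad \Delta'=\tfrac92,\quad B'=0.\]
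Thus $\Lambda T_r=H(r)$ at $x=1/8$, and the step probabilities sum to 1.

Now take $x=e^{-1/z}/8$, so that $s\asymp z^{-1/2}$. The denominator $\frac43-f$ is at least $\frac4{27}$. So by Equation (\ref{eq.asym}), $A,\Delta,B$ differ from the values above by $O(s^{3/2})$, and $A',\Delta',B'$ by $O(s^{1/2})$. Also $C_r\leq(\frac43)^r+\frac83$. Therefore
\[\E_\pi\big(1-e^{-Y/z}\big)=1-\frac{\Lambda T_r}{H(r)}=O\big(s^{3/2}+s^{1/2}/r\big).\]
This is Equation (\ref{eq.upper}), because $1-e^{-a}\asymp\min(a,1)$. Similarly,
\[\E\big(1-e^{-|\Pi_0|/z}\big)=1-\tfrac{27}{32}\Lambda(F-v)=O(z^{-1/4}).\]
Hence $\bP(|\Pi_0|>z)=O(z^{-1/4})$, and the moment is finite.
\end{proof}

Call a step from $\pi$ to $\sigma$ \emph{special} if it uses the child $\alpha$ in Lemma \ref{lem.decomp} and all blocks except possibly the top one are empty. In that case
\[\sigma=\pi\oplus(1\ominus\beta)\quad\text{for some }\beta\in\cA,\qquad r(\sigma)=r(\pi)+r(\beta).\]
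Give a special step the weight $J=\max(\frac12,|\pi|/|\sigma|)$, and give every other step the weight $J=1$. Let $M(\sigma)$ be the sum, over all nodes of the tree of $\sigma$, of the product of the weights on the path from that node to the root. Set $M(\emptyset)=0$.

\begin{lemma}\label{lem.M}
Every $\sigma\in\cA$ satisfies $\LDS(\sigma)^2\leq|\sigma|\,M(\sigma)$.
\end{lemma}

\begin{proof}
We use induction on $|\sigma|$, starting from the empty permutation. Let the children of the root carry $\pi_1,\pi_2,\ldots$, with step weights $J_1,J_2,\ldots$. Then $M(\sigma)=1+\sum_iJ_iM(\pi_i)$. If none of these steps is special, the Cauchy--Schwarz inequality gives
\[\LDS(\sigma)^2\leq\Big(1+\sum_i\LDS(\pi_i)\Big)^2\leq\Big(1+\sum_i|\pi_i|\Big)\Big(1+\sum_iM(\pi_i)\Big)=|\sigma|M(\sigma).\]
Otherwise $\sigma=\alpha\oplus(1\ominus\beta)$, so $\LDS(\sigma)=\max(\LDS(\alpha),1+\LDS(\beta))$ and $M(\sigma)=1+JM(\alpha)+M(\beta)$. Now
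\[\LDS(\alpha)^2\leq|\alpha|M(\alpha)\leq|\sigma|JM(\alpha),\qquad (1+\LDS(\beta))^2\leq(1+|\beta|)(1+M(\beta)).\]
Both right-hand sides are at most $|\sigma|M(\sigma)$.
\end{proof}

The key estimate says that, on average, the weights compensate for a small power of the growth in size.

\begin{lemma}\label{lem.drift}
There is an $\epsilon\in(0,\frac18]$ such that, for every nonempty $\pi\in\cA$, the weight $J$ of the first step satisfies $\E_\pi\big(J\,|\Pi_1|^\epsilon\big)\leq|\pi|^\epsilon$.
\end{lemma}

\begin{proof}
Put $m=|\pi|$, $r=r(\pi)$ and $D=m^{-3/4}+m^{-1/4}/r$. All constants below are positive and independent of $\pi$.

For each $\beta\in\cA$, the special step to $\pi\oplus(1\ominus\beta)$ has probability
\[8^{-|\beta|-1}\,\frac{H(r+r(\beta))}{H(r)}\;\asymp\;8^{-|\beta|}\Big(\frac43\Big)^{r(\beta)}\Big(1+\frac{r(\beta)}r\Big).\]
For this step, $1-J=\min(\frac12,\frac{Y}{m+Y})\geq\frac12(1-e^{-|\beta|/m})$. Sum over $\beta$, and apply Equation (\ref{eq.asym}) with $x=e^{-1/m}/8$. This yields
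\begin{equation}\label{eq.gain}
 \E_\pi(1-J)\;\geq\;c_0\Big[\tfrac{16}9-F(x,\tfrac43)+\tfrac1r\big(\tfrac83-F_v(x,\tfrac43)\big)\Big]\;\geq\;c_1D .
\end{equation}

In the other direction, $(1+a)^{1/8}-1\leq\min(a,a^{1/8})$ for $a\geq0$. So Equation (\ref{eq.upper}) gives
\[\E_\pi\big((1+Y/m)^{1/8}-1\big)\leq\E_\pi\min(Y/m,1)+\sum_{j\geq0}2^{(j+1)/8}\,\bP_\pi(Y>2^jm)\leq c_2D,\]
since the $j$th probability is $O(2^{-j/4}D)$. By convexity in the exponent, for $0<\epsilon\leq\frac18$ we have $(1+a)^\epsilon-1\leq8\epsilon\,((1+a)^{1/8}-1)$. Together with Equation (\ref{eq.gain}), this gives
\[\E_\pi\big(J(1+Y/m)^\epsilon\big)\leq\E_\pi(1+Y/m)^\epsilon-\E_\pi(1-J)\leq1+(8\epsilon c_2-c_1)D .\]
Any $\epsilon\leq\min(\frac18,c_1/(8c_2))$ will do.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.2413}]
Reversal exchanges 2413 with 3142, and $\LIS$ with $\LDS$. So it suffices to treat $\tau=2413$. The map taking $\sigma$ to the reverse of $\sigma^{-1}$ preserves $S_n(2413)$ and exchanges $\LIS$ with $\LDS$. The two expectations are therefore equal. The lower bound follows from the Erd\H{o}s--Szekeres inequality $\LIS\cdot\LDS\geq n$.

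For the upper bound, let $n$ be large and put $y=n^{1/4}$. For any path of steps, let $W_t$ be the product of the first $t$ weights. Let $W^*$ be the product of the weights of those steps that end at a permutation of size at most $y$.

First consider the Markov chain. By Lemma \ref{lem.drift}, $W_t|\Pi_t|^\epsilon$ is a supermartingale. Let $t_y$ be the first time at which $|\Pi_t|>y$. This time is bounded, because sizes strictly increase. All weights are at least $\frac12$, so $W^*\leq2W_{t_y}$. Optional stopping and Lemma \ref{lem.chain} give
\begin{equation}\label{eq.Wchain}
 \E W^*\leq2y^{-\epsilon}\,\E|\Pi_0|^\epsilon=O(y^{-\epsilon}).
\end{equation}

Next consider the path to the root from a uniform node in the tree of a uniform member of $S_n(2413)$. Denote expectation for this path by $\E_n$. Fix a finite sequence of steps that ends at $\pi$. The path begins with this sequence with probability $p_n(\pi)$, since the starting node is determined by its ancestor carrying $\pi$ and by the steps. For the Markov chain, the corresponding probability telescopes to $p(\pi)$. In both cases
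\[1-W^*=\sum_{t\geq1}(W_{t-1}-W_t)\,1\{\text{step $t$ ends at size at most $y$}\},\]
and all terms are nonnegative. So Lemma \ref{lem.compare} gives $\E_n(1-W^*)\geq(1-O(y/\sqrt n))\,\E(1-W^*)$. By Equation (\ref{eq.Wchain}), it follows that
\[\E_nW^*=O\big(y^{-\epsilon}+y/\sqrt n\big)=O(n^{-\epsilon/4}).\]

The product of all the weights up to the root is at most $W^*$, so $\E_n^\tau(M)\leq n\,\E_nW^*$. Lemma \ref{lem.M} now shows that $\E_n^\tau(\LDS^2)=O(n^{2-\epsilon/4})$. The theorem follows with $\gamma=\epsilon/8$.
\end{proof}

Corollary \ref{cor.dec} and Theorem \ref{thm.2413} decide the monotone conjecture of \cite{MY} for every pattern of length 3 or 4: it fails exactly for 2413 and 3142. We have not determined the true exponent for 2413. We also do not know whether the expected lengths are sublinear for every pattern that is neither a direct sum nor a skew sum.

\subsection{Longest alternating subsequences}\label{sec.alt}

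For $e\in\{+,-\}^d$, let $\mathcal G(e)$ be the set of permutations that can be cut into $d$ consecutive segments, possibly empty, such that segment $i$ increases if $e_i=+$ and decreases if $e_i=-$. This set is closed under taking patterns. For $\tau\in S_k$ with $k\geq3$, define
\[m(\tau)=\max\{d:\ \tau\notin\mathcal G(e)\text{ for some }e\in\{+,-\}^d\}.\]
Clearly $m(\tau)\leq k-1$. Also $m(\tau)\geq2$. Indeed, a member of both $\mathcal G(+,-)$ and $\mathcal G(-,+)$ is monotone, and a monotone $\tau$ lies outside one of $\mathcal G(+,+)$ and $\mathcal G(-,-)$.

\begin{theorem}\label{thm.alt}
For every $\tau\in S_k$ with $k\geq3$,
\[\lim_{\delta\downarrow0}\ \limsup_{n\to\infty}|S_n(\tau;\LAS\leq\delta n)|^{1/n}\;=\;m(\tau)\;<\;L(\tau).\]
Consequently, $\liminf_{n\to\infty}\E_n^\tau(\LAS)/n>0$.
\end{theorem}

The idea is to contract blocks of the plot, as in \cite{Kl,MT}, which reduces the count to words over a bounded alphabet. We need the following result.

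\begin{theorem}[\cite{Kl,MT}]\label{thm.MT}
For every $\tau$ there are constants $c$ and $C$ with the following property. An $N\times N$ $0$-$1$ matrix that avoids the permutation matrix of $\tau$ has at most $cN$ ones, and there are at most $C^N$ such matrices.
\end{theorem}

Here a matrix avoids $P$ if none of its submatrices of the same shape as $P$ has ones wherever $P$ does.

\begin{proof}[Proof of Theorem \ref{thm.alt}]
Write $m=m(\tau)$. Given $e$, a word $w_1\cdots w_n$ \emph{encodes} the member of $\mathcal G(e)$ in which the value $j$ lies in segment $w_j$. A subsequence of the word encodes a pattern of this permutation.

\medskip\noindent
\textit{The upper bound.} Fix integers $D\geq3$ and $K\geq1$, and put $N=\lceil n/K\rceil$. Let $\sigma\in S_n(\tau;\LAS\leq n/K)$, with $n\geq2$. The endpoints of the maximal monotone runs of $\sigma$, omitting the first if necessary, form an alternating subsequence. So $\sigma$ has at most $N$ such runs. It is therefore encoded by some $e\in\{+,-\}^N$ and some $w\in[N]^n$.

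Cut $w$ into $N$ consecutive \emph{bands} of $K$ letters each, the last possibly shorter. Record in an $N\times N$ $0$-$1$ matrix which letters occur in which bands. This matrix avoids the matrix of $\tau$, since otherwise $\sigma$ would contain $\tau$. By Theorem \ref{thm.MT}, there are at most $(2C)^N$ choices for $e$ and the matrix. Fix them, and let $d_b$ be the number of distinct letters in band $b$. Then $\sum_bd_b\leq cN$.

A band with $d_b>D$ can be filled in at most $d_b^K\leq D^{d_bK/D}$ ways, because $d^{1/d}$ decreases for $d\geq3$. All such bands together contribute a factor of at most $D^{cNK/D}$.

Now consider a band with $d_b\leq D$. Factor its word from left to right, ending each factor as soon as it contains $m+1$ distinct letters. The final factor may have fewer. Let $X$ be any set of $m+1$ letters. By the maximality of $m$, some word of length $k$ over $X$ encodes $\tau$. If $X$ were the set of letters of $k$ different factors, then this word would be a subsequence of $w$, which is impossible. So there are at most $h=k2^D$ factors.

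Apart from its last letter, each factor uses at most $m$ distinct letters. Specify the number of factors and, for each factor, its length, its last letter and the set of its other letters. At most $m^K$ words then remain. So the band can be filled in at most $Q(K)m^K$ ways, where $Q(K)=h(KD2^D)^h$ is a polynomial in $K$.

Multiplying these bounds gives
\[\limsup_{n\to\infty}|S_n(\tau;\LAS\leq n/K)|^{1/n}\;\leq\;\big(2C\,Q(K)\big)^{1/K}D^{c/D}\,m .\]
Let $K\to\infty$ and then $D\to\infty$. This shows that the limit in the theorem is at most $m$.

\medskip\noindent
\textit{The lower bound.} Choose $e\in\{+,-\}^m$ with $\tau\notin\mathcal G(e)$. Every member of $\mathcal G(e)$ avoids $\tau$ and has $\LAS\leq2m$. For $n\geq2m$, consider the $m^{n-2m}$ words in $[m]^n$ that both begin and end with $m(m-1)\cdots1$. In each encoded permutation, the two ends of segment $i$ have the values $m+1-i$ and $n+1-i$. The word can therefore be recovered, and these permutations are distinct. Hence the limit equals $m$.

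\medskip\noindent
\textit{The strict inequality.} Reversal preserves $m(\tau)$ and $L(\tau)$, so we may assume that $\tau$ is sum-indecomposable. The permutations just constructed are also sum-indecomposable, because $n$ precedes 1 in each of them. Their generating function is $I(x)=x^{2m}/(1-mx)$. Direct sums of distinct sequences of them are distinct and avoid $\tau$, so
\[\sum_{n\geq0}|S_n(\tau)|x^n\;\geq\;\sum_{j\geq0}I(x)^j\qquad(0<x<1/m).\]
There is an $x<1/m$ with $I(x)=1$, and both sides diverge there. Thus $L(\tau)\geq1/x>m$.

It follows that $\bP_n^\tau(\LAS\leq\delta n)$ decays exponentially for some $\delta>0$, which gives the last assertion.
\end{proof}

The value of $\delta$ obtained here depends on the constants in Theorem \ref{thm.MT}. For the two families of patterns treated in \cite{MY}, we do not claim an improvement on the constant $2/L(\tau)^2$.

\end{document}
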